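\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{outline}{Outline of the paper}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cD}{\overline{D}}
\newcommand{\orb}[1]{\overline{\mathcal{O}(#1)}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Restriction and coding of $p$-adic Julia sets]{Restriction and coding of $p$-adic Julia sets: short proofs}
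\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational map of degree at least $2$ over a finite extension $K$ of $\Qp$. Fan, Liao, Nie and Wang showed that, under two conditions on the critical orbits, the $K$-Julia set of $\phi$ is the set of $K$-rational points of its $\Cp$-Julia set. We give a short proof of this theorem under the same conditions. It rests on the action of power series on disks, and needs neither a no wandering domains theorem nor the classification of Fatou components. We also give a short proof of their theorem that a sub-hyperbolic map is coded on its $K$-Julia set by a countable state Markov shift.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

The iteration of rational maps over $\Cp$ has much in common with complex dynamics. Hsia \cite{Hsia00} proved a Montel theorem and used it to approximate Julia points by periodic points. Benedetto \cite{Ben00} ruled out wandering domains for maps with algebraic coefficients and no wild recurrent Julia critical points. Recently, Fan, Nie and Wang \cite{FNW26} proved that repelling periodic points are dense in the Julia set of every map with algebraic coefficients. A general reference is \cite{Ben19}.

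Throughout, $K$ is a finite extension of $\Qp$ and $\phi\in K(z)$ has degree at least $2$. For $L=K$ or $\Cp$, the Fatou set $F_L(\phi)$ is the largest open subset of $\PP_L$ on which the iterates of $\phi$ are equicontinuous for the spherical metric, and the Julia set $J_L(\phi)$ is its complement. The set $J_K(\phi)$ is compact, which makes it suitable for symbolic dynamics. It is clearly contained in $J_{\Cp}(\phi)$, and Fan, Liao, Nie and Wang \cite{FLNW21} asked about the converse.

\begin{question}\label{question}
Does every $K$-rational point of $J_{\Cp}(\phi)$ belong to $J_K(\phi)$?
\end{question}

The obstacle comes from critical points. Near such a point, the $K$-points of a disk need not map onto the $K$-points of the image disk. They might therefore stay close together under iteration while the disk itself grows. The answer is shown in \cite{FLNW21} to be positive under two conditions on the critical orbits, and we know of no other proof of that result. The repelling points produced in \cite{FNW26}, for instance, are not asserted to lie in $\PP_K$.

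The symbolic description of $J_K(\phi)$ goes back to the study of $p$-adic repellers in \cite{FLWZ07}, and was extended in \cite{FLNW21} to maps with eventually periodic Julia critical points. For these maps, an expanding singular metric is constructed in \cite{FLNW24} and a finer Markov decomposition in \cite{HNW25}; see also \cite[Section 2]{JW25}.

The theorems below are due to Fan, Liao, Nie and Wang. Our contribution is to give shorter proofs, which do not rely on any result of \cite{FLNW21}.

\subsection{Main results}

Write $\mathcal{O}(x)=\{\phi^n(x):n\ge0\}$. A point $x$ is \emph{recurrent} if $x\in\orb{\phi(x)}$. The map $\phi$ is \emph{semi-hyperbolic} if no critical point in $J_{\Cp}(\phi)$ is recurrent, and \emph{sub-hyperbolic} if all critical points in $J_{\Cp}(\phi)$ are eventually periodic.

\begin{theorem}[{\cite[Theorem 1.3]{FLNW21}}]\label{thm:semi}
If $\phi$ is semi-hyperbolic, then $J_K(\phi)=J_{\Cp}(\phi)\cap\PP_K$.
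\end{theorem}

A zero-one matrix $A$ indexed by a finite or countable discrete set $\mathcal{A}$ defines the \emph{countable state Markov shift} $(\Sigma_A,\sigma)$. Here $\Sigma_A\subset\mathcal{A}^{\mathbb{N}}$ is the space of sequences $(\gamma_n)_{n\ge0}$ with $A_{\gamma_n\gamma_{n+1}}=1$ for all $n$, and $\sigma$ is the left shift. Let $I_K(\phi)$ be the set obtained from $J_K(\phi)$ by removing the grand orbits of the critical points in $J_{\Cp}(\phi)\cap\PP_K$.

\begin{theorem}[{\cite[Theorem 1.4]{FLNW21}}]\label{thm:coding}
Suppose that all critical points in $J_{\Cp}(\phi)\cap\PP_K$ are eventually periodic, as is the case when $\phi$ is sub-hyperbolic. Then there are a countable state Markov shift $(\Sigma_A,\sigma)$ and a bijection $h:J_K(\phi)\to\Sigma_A$ such that $h\circ\phi=\sigma\circ h$ and $h$ restricts to a homeomorphism from $I_K(\phi)$ onto $h(I_K(\phi))$.
\end{theorem}

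In \cite[Theorem 1.6]{FLNW21}, these two theorems are combined with earlier results on Fatou components to decompose all of $\PP_K$. We do not revisit that deduction.

\subsection{Relation of the Julia sets}

The principal theorem allows recurrent critical points. A critical point is \emph{wild} if its local degree is divisible by $p$, and \emph{tame} otherwise. Two critical points $c,c'\in J_{\Cp}(\phi)$ are \emph{equivalent} if $\orb{c}=\orb{c'}$. The classes are partially ordered by inclusion of orbit closures, and a class is \emph{minimal} if no class lies strictly below it.

\begin{theorem}[{\cite[Theorem 1.9]{FLNW21}}]\label{thm:main}
Assume that
\begin{enumerate}
\item every recurrent critical point in $J_{\Cp}(\phi)\cap\PP_K$ is tame, and
\item no minimal class contains more than two points of $\PP_K$.
\end{enumerate}
Then $J_K(\phi)=J_{\Cp}(\phi)\cap\PP_K$.
\end{theorem}

\subsection{Strategy of the proofs}

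Suppose that some point of $F_K(\phi)$ lies in $J_{\Cp}(\phi)$. We follow a small disk whose $K$-points stay together, and divide its radius by its distance to a compact invariant subset $\Lambda$ of the Julia set. Until the disk meets critical behavior, this ratio cannot decrease. Since the value group of $K$ is discrete, it follows that the disk must reach a critical point of $\Lambda$ (Lemma \ref{lem:landing}). Choosing $\Lambda$ with as few critical points as possible, we find a recurrent critical point in $F_K(\phi)\cap J_{\Cp}(\phi)$, and its class turns out to be minimal.

This replaces Sections 3.2--3.4 of \cite{FLNW21}. There, boundary points of $J_{\Cp}(\phi)\cap\PP_K$ are treated through a no wandering domains theorem and the classification of Fatou components. Interior points are treated through diameter estimates along chains of wild critical points and a descent through the classes. We need no such distinction.

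It remains to exclude a class with one or two critical points. We show that, at each return to a critical point, a suitable pair of $K$-points stays as far apart as the disk containing them allows (Proposition \ref{prop:three}). This replaces the case analysis of \cite[Section 3.5]{FLNW21}. For Theorem \ref{thm:coding}, the states are the maximal disks that some iterate maps into a small disk avoiding the critical orbits. Maximality gives the Markov property, with no subdivision procedure and no passage to an iterate.

Several ideas are borrowed. From \cite{FLNW21} we take the scaling disks, the disks adjacent to a critical point that we call petals, and the use of a $K$-rational repelling point to contradict equicontinuity. Steps 1--3 of Proposition \ref{prop:three} streamline arguments given there. Comparing radii along an orbit, and disposing of non-recurrent critical points one at a time, are in the spirit of Benedetto \cite{Ben00} and of Ma\~n\'e \cite{Mane93}. The monotone ratio imitates the classical expansion of the hyperbolic metric outside the postcritical set \cite{McM94}. Lemma \ref{lem:minimal} is a standard fact of topological dynamics, and Lemma \ref{lem:noshrink} is a weak form of the expansion studied in \cite{FLNW24}.

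\begin{outline}
Section \ref{sec:pre} collects the local facts about disks. Section \ref{sec:restriction} proves Theorems \ref{thm:semi} and \ref{thm:main}, and Section \ref{sec:coding} proves Theorem \ref{thm:coding}.
\end{outline}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use the following abbreviations.

\smallskip
\begin{tabular}{cl}
$X$ & the compact space $\PP_K$\\
$\tau$ & the absolute value of a uniformizer of $K$, so that $|K^\times|=\tau^{\mathbb{Z}}$\\
$F$, $J$ & the sets $F_{\Cp}(\phi)$, $J_{\Cp}(\phi)$\\
$F_K$, $J_K$ & the sets $F_K(\phi)$, $J_K(\phi)$\\
$Z$ & the compact set $J\cap X$\\
$m_c$ & the local degree of $\phi$ at $c$
\end{tabular}
\smallskip

Thus $|m_c|=1$ unless $c$ is a wild critical point. Since $J_K\subset Z$, Question \ref{question} asks whether $Z\cap F_K$ is empty.

\subsection{$p$-adic disks}

The spherical metric $\rho$ on $\PP_{\Cp}$ is an ultrametric bounded by $1$, and distances between distinct points of $X$ lie in $|K^\times|$. By a \emph{disk} we always mean a set
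$$D(x,r)=\{z\in\PP_{\Cp}:\rho(z,x)<r\}\quad\text{or}\quad\cD(x,r)=\{z\in\PP_{\Cp}:\rho(z,x)\le r\},$$
called \emph{open} or \emph{closed} respectively, with $x\in X$, $r\in|K^\times|$ and $r<1$. If $D=D(x,r)$, we write $\cD$ for $\cD(x,r)$. Two disks that meet are nested, and any point of $X$ in a disk can serve as its center. Note that
$$D(x,r)\cap X=\cD(x,\tau r)\cap X,$$
and that this set has diameter $\tau r$. An isometry in $\mathrm{PGL}_2(K)$ moves any given $x\in X$ to $0$. In such a coordinate \emph{centered at $x$}, we have $\rho(y,z)=|y-z|$ on each disk about $x$.

\subsection{Analytic functions}

\begin{lemma}\label{lem:schwarz}
Let $g\in K(z)$ be nonconstant, and suppose that $g$ maps $\cD(x,r)$ into a disk. Then there is a radius $s$ such that
\begin{enumerate}
\item $g(\cD(x,r))=\cD(g(x),s)$ and $g(D(x,r))=D(g(x),s)$;
\item $g$ is $(s/r)$-Lipschitz on $\cD(x,r)$;
\item if $x$ is a critical point of $g$, then $g(\cD(x,\tau r))\subset\cD(g(x),\tau^2s)$.
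\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates centered at $x$ and $g(x)$, the map $g$ has no pole on $\cD(x,r)$, so it is given there by a convergent series $\sum_{k\ge1}a_kz^k$ with $a_k\in K$. Put $s=\max_k|a_k|r^k$. Statement (1) is the standard description of the image of a disk \cite[Chapter 3]{Ben19}. Termwise estimates give (2) and, when $a_1=0$, also (3).
\end{proof}

\begin{definition}
We say that $\phi$ \emph{scales} an open disk $D$ if it maps $\cD$ into a disk and multiplies all distances in $D$ by a constant. We say that $\phi^n$ \emph{scales} $D$ if $\phi$ scales $\phi^j(D)$ for $0\le j<n$.
\end{definition}

Suppose that $\phi$ scales $D=D(x,r)$ with constant $\lambda$. Then $D$ contains no critical point, and by Lemma \ref{lem:schwarz},
$$\phi(D)=D(\phi(x),\lambda r),\qquad\phi(\cD)=\cD(\phi(x),\lambda r).$$
A point of $\phi(D)\cap X$ has a unique preimage in $D$. This preimage is fixed by $\mathrm{Gal}(\overline K/K)$, so it lies in $X$. Hence $\phi$ maps $D\cap X$ onto $\phi(D)\cap X$, and it matches the open subdisks of $D$ with those of $\phi(D)$.

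\begin{lemma}\label{lem:local}
Each $c\in X$ is the center of an open disk $U_c$ such that $\phi$ maps $\overline{U}_c$ into a disk and the following hold.
\begin{enumerate}
\item If $m_c=1$, then $\phi$ scales $U_c$.
\item If $x\in U_c\cap X$, $x\ne c$, and $t\in|K^\times|$ satisfies $t\le|m_c|$, then $\phi$ scales
$$D\big(x,\,t\rho(x,c)\big)\quad\text{onto}\quad D\big(\phi(x),\,|m_c|\,t\rho(\phi(x),\phi(c))\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=m_c$. In coordinates centered at $c$ and $\phi(c)$, write $\phi(z)=\sum_{k\ge m}a_kz^k$. Take the radius $r$ of $U_c$ so small that $\phi$ maps $\overline{U}_c$ into a disk and $|a_k|r^{k-m}<|ma_m|$ for all $k>m$. Then $|\phi(x)|=|a_m||x|^m$. For distinct $y,z\in D(x,|mx|)$, each of the $m$ monomials $y^iz^j$ with $i+j=m-1$ differs from $x^{m-1}$ by less than $|m||x|^{m-1}$. Therefore
$$\left|\frac{\phi(y)-\phi(z)}{y-z}\right|=\Big|\sum_{k\ge m}a_k\sum_{i+j=k-1}y^iz^j\Big|=|ma_m||x|^{m-1}=|m|\frac{|\phi(x)|}{|x|},$$
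which gives (2). If $m=1$, the sum has absolute value $|a_1|$ for all $y,z\in U_c$.
\end{proof}

\begin{corollary}\label{cor:eps}
There is a radius $\epsilon$ such that $\phi$ maps every disk of radius at most $\epsilon$ into a disk, and such that the following holds. If $r\le\epsilon$ and $\phi$ does not scale $D(x,r)$, then $|m_c|\rho(x,c)<r$ for some critical point $c\in X$.
\end{corollary}

\begin{proof}
Cover $X$ by finitely many disks $U_c$, and let $\epsilon$ be the least of their radii. For $r\le\epsilon$, the disk $D(x,r)$ lies in one of these $U_c$. By Lemma \ref{lem:local}, it is scaled if $m_c=1$ or $r\le|m_c|\rho(x,c)$.
\end{proof}

We fix this $\epsilon$ for the rest of the paper.

\subsection{Julia sets and Fatou sets}

Recall that $J$ is totally invariant, contains no periodic critical point, and does not change when $\phi$ is replaced by an iterate \cite[Chapter 5]{Ben19}. By continuity, if $x\in X$ and $\phi(x)\in F_K$, then $x\in F_K$.

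\begin{lemma}\label{lem:criteria}
Let $n\ge1$.
\begin{enumerate}
\item If $B$ is a closed disk and each $\phi^{kn}(B)$, $k\ge0$, lies in a disk, then $B\subset F$.
\item If $\phi^n$ scales an open disk $D$ and $\phi^n(D)\supsetneq D$, then $D$ meets $J_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the maps $\phi^{kn}$ are uniformly Lipschitz on $B$ by Lemma \ref{lem:schwarz}(2). In (2), the inverse of $\phi^n|_D$ is a contraction of $D\cap X$, so it has a fixed point $y$. Iterating $\phi^n$ drives every other point of $D\cap X$ out of $D$, and hence $y\in J_K$.
\end{proof}

\section{Restriction of the Julia set}\label{sec:restriction}

\subsection{Orbits of stable disks}

For $\eta>0$, call a disk $D$ \emph{$\eta$-stable} if
$$D\cap X\subset F_K\quad\text{and}\quad\diam\phi^n(D\cap X)\le\eta\ \text{ for all }n\ge0.$$
This is a condition on $D\cap X$ only. It passes to subdisks, and to $\phi^n(D)$ whenever $\phi^n$ scales $D$. An $\eta$-stable disk has radius at most $\eta/\tau$, and every point of $F_K$ lies in one.

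\begin{lemma}\label{lem:landing}
Let $\Lambda\subset Z$ be nonempty, compact and forward invariant, and let $0<\kappa\le1$. For all sufficiently small $\eta$, every $\eta$-stable disk $D=D(x,r)$ with $r\ge\kappa\rho(x,\Lambda)$ has the following property. There are $n\ge0$ and a critical point $c\in\Lambda$ such that $\phi^n$ scales $D$ onto a disk $D(x_n,r_n)$ with
$$r_n\ge\kappa|m_c|\rho(x_n,c).$$
If $c$ is tame, then $c\in\phi^n(D)$.
\end{lemma}

\begin{proof}
Take $\eta$ so small that $\eta/(\kappa\tau)$ is less than $\epsilon$, and less than $|m_c|\rho(c,\Lambda)$ for each critical point $c\in X\setminus\Lambda$. As long as $\phi^n$ scales $D$, write $\phi^n(D)=D(x_n,r_n)$ with $x_n=\phi^n(x)$, and put
$$s_n=\max\{r_n,\rho(x_n,\Lambda)\},\qquad H_n=D(x_n,s_n).$$
Thus $H_n\supset\phi^n(D)$, and $\overline{H}_n$ meets $\Lambda$. We continue until $\phi$ fails to scale $H_n$.

If $\phi$ scales $H_n$ with constant $\lambda$, then $r_{n+1}=\lambda r_n$, and $\phi(\overline{H}_n)=\cD(x_{n+1},\lambda s_n)$ meets $\Lambda$. Hence $s_{n+1}\le\lambda s_n$. So the ratios $r_n/s_n$ are nondecreasing, and they lie in the finite set $|K^\times|\cap[\kappa,1]$. In particular $s_n\le r_n/\kappa\le\eta/(\kappa\tau)$. If the process never stopped, the ratios would be eventually constant, so that $\phi(\overline{H}_n)=\overline{H}_{n+1}$ for all large $n$. Lemma \ref{lem:criteria}(1) would then give $\overline{H}_n\subset F$, although $\overline{H}_n$ meets $\Lambda$.

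Hence $\phi$ fails to scale some $H_n$. By Corollary \ref{cor:eps}, there is a critical point $c\in X$ with
$$|m_c|\rho(x_n,c)<s_n\le r_n/\kappa.$$
As $\rho(x_n,\Lambda)\le s_n$, we get $|m_c|\rho(c,\Lambda)\le s_n$, and so $c\in\Lambda$ by the choice of $\eta$. If $c$ is tame, then $\rho(x_n,\Lambda)\le\rho(x_n,c)<s_n$. This forces $s_n=r_n$ and $c\in D(x_n,r_n)$.
\end{proof}

\subsection{Reduction to recurrent critical points}

\begin{proposition}\label{prop:recurrent}
Suppose that every recurrent critical point in $Z$ is tame. If $Z\cap F_K$ is nonempty, then it contains a recurrent critical point.
\end{proposition}

\begin{proof}
Call $z\in Z$ \emph{weakly stable} if there is $0<\kappa\le1$ such that, for every $\eta>0$, some $\eta$-stable disk $D(x,r)$ satisfies $r\ge\kappa\rho(x,z)$. Points of $Z\cap F_K$ are weakly stable.

If $z$ is weakly stable, then so is $\phi(z)$. Indeed, we may assume that $x\ne z$, by moving the center within the disk if necessary, and $x$ tends to $z$ as $\eta\to0$. Fix $t\in|K^\times|$ with $t\le\min\{\kappa,|m_z|\}$. For small $\eta$, Lemma \ref{lem:local}(2) shows that $\phi$ scales the subdisk $D(x,t\rho(x,z))$, and that its image is an $\eta$-stable disk as required for $\phi(z)$, with constant $|m_z|t$.

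Now choose a weakly stable point $z$ for which $\Lambda=\orb{z}$ contains as few critical points as possible. Apply Lemma \ref{lem:landing} to the disks provided by the definition. Some critical point $c\in\Lambda$ occurs in its conclusion for arbitrarily small $\eta$. Then $c$ is weakly stable, and hence so is $\phi(c)$. By the choice of $z$, the subset $\orb{\phi(c)}$ of $\Lambda$ contains all the critical points of $\Lambda$, including $c$. Thus $c$ is recurrent, and therefore tame. By the last assertion of Lemma \ref{lem:landing}, $c$ lies in an $\eta$-stable disk, so $c\in F_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
No critical point in $Z$ is recurrent, so $Z\cap F_K=\emptyset$ by Proposition \ref{prop:recurrent}.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $c\in F_K$ be recurrent and put $\Lambda=\orb{c}$. Then $\Lambda\subset F_K$, and $\orb{y}=\Lambda$ for every $y\in\Lambda$.
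\end{lemma}

\begin{proof}
Let $\eta>0$. By recurrence and equicontinuity, there is $n\ge1$ such that $\rho(\phi^{j+n}(c),\phi^j(c))\le\eta$ for all $j\ge0$. The ultrametric inequality gives $\rho(\phi^{kn}(c),c)\le\eta$ for all $k\ge0$. So the closed set
$$\{y\in X:\rho(\phi^j(y),c)\le\eta\text{ for some }0\le j<n\}$$
contains $\mathcal{O}(c)$, and hence $\Lambda$. As $\eta$ is arbitrary, $c\in\orb{y}$ for every $y\in\Lambda$. It follows that $\orb{y}=\Lambda$. It also follows that the orbit of $y$ enters the open set $F_K$, so $y\in F_K$.
\end{proof}

\subsection{Critical points in a minimal class}

\begin{proposition}\label{prop:three}
Let $\Lambda\subset Z\cap F_K$ be compact and forward invariant. If $\Lambda$ contains a critical point but no wild one, then it contains at least three critical points.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ contains at most two critical points. Fix $\eta$ as in Lemma \ref{lem:landing} for $\kappa=1$, with $\eta/\tau$ less than the distance between any two distinct critical points. We write \emph{stable} for $\eta$-stable.

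A \emph{petal} at a critical point $a\in\Lambda$ is a stable disk $W=D(x,r)$ with $r=\rho(x,a)$. It contains no critical point, and $\overline{W}=\cD(a,r)$. By Lemma \ref{lem:landing}, some $\phi^n$ with $n\ge1$ scales $W$ onto a disk $D(b,s)$, where $b\in\Lambda$ is critical. We say that $W$ \emph{lands} at $b$ at \emph{time} $n$. Both are unique, since $\phi$ scales no disk containing a critical point. Note that
\begin{equation}\label{eq:closed}
\phi^n(\cD(a,r))=\cD(b,s),\qquad\phi^n(D(a,r))=D(\phi^n(a),s).
\end{equation}

\smallskip
\emph{Step 1: a petal at $a$ does not land at $a$.} Suppose that $b=a$ above. If $s\le r$, then $\phi^n$ maps $\cD(a,r)$ into itself, so $a\in F$ by Lemma \ref{lem:criteria}(1). If $s>r$, then $\phi^n(W)\supsetneq W$, so $W$ meets $J_K$ by Lemma \ref{lem:criteria}(2). Both are impossible.

Petals exist because $\Lambda\subset F_K$. Hence $\Lambda$ contains exactly two critical points, and every petal at one of them lands at the other. In the next two steps, $a$ denotes either of these points, $b$ denotes the other, and $A=\cD(a,r)$ is a stable disk. The set $A\cap X$ is covered by $D(a,r)$ and the petals at $a$ of radius $r$, which we call the petals of $A$.

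\smallskip
\emph{Step 2: there are $n$ and $s$ such that $\phi^n$ scales every petal of $A$ onto $D(b,s)$.} Let $n$ be the least landing time of a petal of $A$, so that $\phi^n(A)=\cD(b,s)$ for some $s$. Then $\phi^n$ scales every petal $W$ of $A$ onto an open disk of radius $s$ in $\cD(b,s)$. If $\phi^n(W)$ did not contain $b$, it would be a petal at $b$. It would land where $W$ does, namely at $b$, contrary to Step 1.

\smallskip
\emph{Step 3: with this $n$ and $s$, we have $\rho(\phi^n(a),b)=s$.} Suppose otherwise. By \eqref{eq:closed} and Step 2, $\phi^n$ then maps $D(a,r)$ and all the petals of $A$ onto $D(b,s)$. So
$$\phi^n(A\cap X)\subset B\cap X,\qquad\text{where }B=\cD(b,\tau s).$$
The disk $B$ is stable, because $B\cap X=D(b,s)\cap X$. By Step 2, some $\phi^{n'}$ scales every petal of $B$ onto a disk $D(a,r')$, and $\phi^{n'}(B)=\cD(a,r')$. Put $g=\phi^n\circ\phi^{n'}$.

If $r'>r$, then $D(a,r')$ contains a petal of $A$. So $g$ scales a subdisk of a petal of $B$ onto the strictly larger disk $D(b,s)$. By Lemma \ref{lem:criteria}(2), this contradicts the stability of $B$. Hence $r'\le r$, and therefore
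$$g(B)\subset\cD(b,s),\qquad g(B\cap X)\subset B\cap X.$$
Each $x\in B\cap X$ is within $\tau^2s$ of a critical point $y\in X$ of $g$. Indeed, if $x\in D(b,\tau s)$, take $y=b$. Otherwise, let $y$ be the preimage of $a$ under $\phi^{n'}$ in the petal of $B$ containing $x$. Applying Lemma \ref{lem:schwarz}(3) to $g$ on $B=\cD(y,\tau s)$, we obtain
$$g\big(\cD(x,\tau^2s)\big)\subset\cD\big(g(x),\tau^2s\big)\qquad\text{for all }x\in B\cap X.$$
Thus every iterate of $g$ maps $\cD(b,\tau^2s)$ into a disk. By Lemma \ref{lem:criteria}(1), $b\in F$, which is a contradiction.

\smallskip
\emph{Step 4: conclusion.} Say that two points of $X$ \emph{straddle} a disk $A=\cD(a,r)$, centered at either critical point of $\Lambda$, if one lies in $D(a,r)$ and the other in $A\setminus D(a,r)$. Their distance is then $r$. If $A$ is stable, then Step 2 sends the second point into $D(b,s)$, while Step 3 and \eqref{eq:closed} send the first into $\cD(b,s)\setminus D(b,s)$. So their images under $\phi^n$ straddle $\phi^n(A)=\cD(b,s)$.

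Choose $R$ such that $\cD(a,R)$ and $\cD(b,R)$ are stable. Since $a\in F_K$, there is $z\in X\setminus\{a\}$ with $\rho(\phi^j(a),\phi^j(z))\le R$ for all $j\ge0$. The points $a,z$ straddle $A_0=\cD(a,\rho(a,z))$. Any disk straddled by $\phi^j(a),\phi^j(z)$ has radius at most $R$, and so is stable. The preceding paragraph can therefore be applied indefinitely. Since the intermediate images are disks as well, every $\phi^j(A_0)$ is a disk. By Lemma \ref{lem:criteria}(1), $a\in F$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $Z\cap F_K\ne\emptyset$. By assumption (1) and Proposition \ref{prop:recurrent}, this set contains a recurrent critical point $c$. By Lemma \ref{lem:minimal}, $\Lambda=\orb{c}$ lies in $Z\cap F_K$ and every orbit in $\Lambda$ is dense in $\Lambda$. Hence the critical points in $\Lambda$ are recurrent and form a minimal class. They are tame by assumption (1), and there are at most two of them by assumption (2). This contradicts Proposition \ref{prop:three}.
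\end{proof}

\begin{remark}
Assumption (2) is used only to apply Proposition \ref{prop:three}. Under assumption (1) alone, a negative answer to Question \ref{question} would require a minimal invariant set in $Z\cap F_K$ containing at least three critical points. We do not know whether such a set can exist.
\end{remark}

\section{Dynamics of sub-hyperbolic maps}\label{sec:coding}

In this section, all critical points in $Z$ are eventually periodic. None of them is periodic, so none is recurrent, and Proposition \ref{prop:recurrent} gives $J_K=Z$. Let $P$ be the union of their forward orbits. This is a finite forward invariant set, and $I_K(\phi)$ consists of the points of $Z$ whose orbits avoid $P$.

\subsection{A Markov partition}

Put $w(x)=\rho(x,P)$, or $w(x)=1$ if $P$ is empty. For $x\in Z\setminus P$ and $t\in|K^\times|$ with $t<1$, let
$$W_t(x)=D(x,t\,w(x)).$$
This disk avoids $P$, and $W_t(y)=W_t(x)$ for all $y\in W_t(x)\cap Z$. Fix a radius $\theta\le\epsilon$ such that $\theta\le|m_c|$ for all critical points $c\in Z$, and $\theta\le|m_c|\rho(c,Z)$ for all critical points $c\in X\setminus Z$. By Corollary \ref{cor:eps}, $\phi$ scales every $W_\theta(x)$.

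\begin{lemma}\label{lem:noshrink}
There is $t$ such that $\phi^n(W_\theta(x))\supsetneq W_t(\phi^n(x))$ whenever $x\in Z$, $n\ge0$ and $\phi^n(x)\notin P$.
\end{lemma}

\begin{proof}
We first show that for each radius $r\le\epsilon$ there is a radius $r'$ with
\begin{equation}\label{eq:noshrink}
\phi^n(D(x,r))\supset D(\phi^n(x),r')\qquad\text{for all }x\in Z\text{ and }n\ge0.
\end{equation}
There are only finitely many disks $D(x,r)$ with $x\in Z$. The images of each are disks, up to and including the first one of radius greater than $r$, which exists by Lemma \ref{lem:criteria}(1). Let $r'$ be the least radius among these finitely many disks and images. An image $\phi^n(D(x,r))$ of radius greater than $r$ contains $D(\phi^n(x),r)$, and we may start again from there. This proves \eqref{eq:noshrink}.

Next choose a radius $\epsilon'$ so small that, whenever $w(x)<\epsilon'$ and $q$ is a nearest point of $P$ to $x$, we have $x\in U_q$ and $\phi(q)$ is a nearest point of $P$ to $\phi(x)$. For such $x\in Z\setminus P$ and $u\le\theta$, Lemma \ref{lem:local}(2) gives
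$$\phi(W_u(x))=W_{|m_q|u}(\phi(x)).$$
While the orbit of $x$ stays in $\{w<\epsilon'\}$, it therefore follows an orbit in $P$, and that orbit passes through each critical point at most once. Let $\mu=\prod_{q\in P}|m_q|$. Then $\phi^n(W_\theta(x))\supset W_{\mu\theta}(\phi^n(x))$ up to and including the first time $n$, if any, at which $w(\phi^n(x))\ge\epsilon'$. From that time on, \eqref{eq:noshrink} applies with $r=\mu\theta\epsilon'$. Since $w\le1$, any $t\in|K^\times|$ with $t<\min\{\mu\theta,r'\}$ has the required property.
\end{proof}

Fix such a $t$. Call an open disk $D$ centered in $Z$ \emph{thin} if $\phi^n(D)\subset W_t(y)$ for some $n\ge0$ and $y\in Z\setminus P$. Thin disks avoid $P$, because $P$ is forward invariant.

\begin{lemma}\label{lem:markov}
Each $x\in Z\setminus P$ lies in a largest thin disk $D_x$, and $\phi$ scales $D_x$. If $\phi(x)\notin P$, then $D_{\phi(x)}\subset\phi(D_x)$.
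\end{lemma}

\begin{proof}
The disk $W_t(x)$ is thin. By Lemma \ref{lem:noshrink}, neither $W_\theta(x)$ nor $\phi(W_\theta(x))$ is contained in a thin disk. As the radii are discrete, $D_x$ exists. It lies in $W_\theta(x)$, so it is scaled. If $\phi(x)\notin P$, then likewise $D_{\phi(x)}\subset\phi(W_\theta(x))$. The preimage of $D_{\phi(x)}$ in $W_\theta(x)$ is a thin disk containing $x$, and so it lies in $D_x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coding}}

Put $\gamma(x)=D_x\cap Z$ for $x\in Z\setminus P$, and $\gamma(x)=\{x\}$ for $x\in P$. By maximality of the disks $D_x$, these sets form a partition $\mathcal{A}$ of $Z$ into at most countably many compact sets. The map $\phi$ is injective on each of them. Since $\phi$ scales $D_x$ and $J$ is totally invariant, we have $\phi(D_x\cap Z)=\phi(D_x)\cap Z$. So Lemma \ref{lem:markov} gives
$$\gamma(\phi(x))\subset\phi(\gamma(x))\qquad\text{for all }x\in Z,$$
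this being trivial when $\phi(x)\in P$. Set $A_{\gamma\gamma'}=1$ if $\gamma'\subset\phi(\gamma)$, and $A_{\gamma\gamma'}=0$ otherwise. Then
$$h(x)=\big(\gamma(\phi^n(x))\big)_{n\ge0}$$
defines a map $h:Z\to\Sigma_A$ with $h\circ\phi=\sigma\circ h$.

Let $(\gamma_n)\in\Sigma_A$, and put $C_n=\bigcap_{j=0}^n\phi^{-j}(\gamma_j)$. By induction, $\phi^n$ maps $C_n$ bijectively onto $\gamma_n$. The sets $C_n$ are thus nonempty, compact and nested, so they have a common point $x$.

We claim that $\diam C_n\to0$. If the orbit of $x$ meets $P$, then some $\gamma_n$, and hence $C_n$, is a single point. Otherwise, put $D_j=D_{\phi^j(x)}$. By Lemma \ref{lem:markov}, we can pull $D_n$ back successively through $D_{n-1},\dots,D_0$. This gives nested disks $E_n\supset C_n$ with $\phi^j(E_n)\subset D_j$ for $j\le n$. If their radii did not tend to $0$, a closed disk about $x$ would lie in all of them, and Lemma \ref{lem:criteria}(1) would give $x\in F$. This proves the claim.

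Hence each sequence in $\Sigma_A$ has exactly one preimage under $h$. Moreover $h^{-1}$ is continuous, since $C_n$ is the preimage of the cylinder $[\gamma_0\cdots\gamma_n]$. Finally, if $x\in I_K(\phi)$, then every $\gamma(\phi^j(x))$ is open in $Z$. So every $C_n$ is a neighborhood of $x$ in $Z$, and $h$ is continuous at $x$. As $Z=J_K$, the proof is complete. \qed

\end{document}
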